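# Sharp radii for Herglotz and Poisson representations on noncommutative polyballs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Popescu proved that if $f$ has positive real part on a regular polyball with $k$ factors, then $f(\cdot/k)$ has a Herglotz representation by a completely positive map. We replace $1/k$ by $1/2$ and prove that $1/2$ is the best universal constant. We also find the sharp constants for Korányi–Pukánszky representations and for Poisson representations. Finally, we determine the polyballs on which no rescaling is needed. These results answer three questions of Popescu.

## 1. Introduction

### Setting

Let $\mathbf n=(n_1,\dots,n_k)$ and let $P=\mathbb F_{n_1}^+\times\dots\times\mathbb F_{n_k}^+$ be the product of free monoids, with generators $g_{ia}$ and identity $\varnothing$. For $\alpha\in P$, write $\deg\alpha\in\mathbb Z_+^k$ for its multidegree, $|\alpha|$ for its total length and $\tilde\alpha$ for its reverse. On $\ell^2(P)$, the left and right creation operators are
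$$S_{ia}\xi_\gamma=\xi_{g_{ia}\gamma},\qquad R_{ia}\xi_\gamma=\xi_{\gamma g_{ia}}.$$
Reversal implements a unitary equivalence between $S$ and $R$.

Consider operator tuples $X=(X_{ia})$ in which entries of different rows $X_i=(X_{i1},\dots,X_{in_i})$ commute. Put $\Phi_i(Y)=\sum_aX_{ia}YX_{ia}^*$. The *regular polyball* $\mathbf B_{\mathbf n}$ consists of those tuples for which all $\|\Phi_i(I)\|<1$ and $(\mathrm{id}-\Phi_1)\cdots(\mathrm{id}-\Phi_k)(I)$ is positive and invertible. A tuple $V$ with commuting rows is a tuple of *commuting row isometries* if $V_{ia}^*V_{ib}=\delta_{ab}I$.

Let $\Lambda$ be the set of pairs $(\alpha,\beta)\in P\times P$ such that, for each $i$, at least one of $\alpha_i,\beta_i$ is empty. A *free $k$-pluriharmonic function* (briefly, a *pluriharmonic function*) is a series
$$F(X)=\sum_{(\alpha,\beta)\in\Lambda}F_{\alpha,\beta}\otimes X_\alpha X_\beta^*,\qquad F_{\alpha,\beta}\in B(\mathcal E),$$
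which converges in norm on $\mathbf B_{\mathbf n}$ when grouped by multidegree. A *Herglotz function* is such a series of the form $f=\sum f_\alpha\otimes X_\alpha$ with $\Re f\ge0$.

The Poisson and Herglotz transforms of a completely positive (c.p.) map $\mu:C^*(R)\to B(\mathcal E)$ are
$$\mathcal P\mu(X)=\sum_\Lambda\mu(R_{\tilde\alpha}^*R_{\tilde\beta})\otimes X_\alpha X_\beta^*,\qquad
\mathbf H\mu(X)=\mu(I)\otimes I+2\sum_{\alpha\ne\varnothing}\mu(R_{\tilde\alpha}^*)\otimes X_\alpha .$$
We use three notions of representation, always with $\mu$ completely positive.

* $F$ has a **Poisson representation** if $F=\mathcal P\mu$.
* $f$ has a **Herglotz representation** if $f=\mathbf H\mu+i\Im f(0)$.
* $f$ has a **Korányi–Pukánszky (KP) representation** if, in addition, $\mu(R_\alpha^*R_\beta)=0$ whenever $(\alpha,\beta)\in\Lambda$ and $\alpha,\beta\neq\varnothing$. Equivalently, $\Re f=\mathcal P\mu$.

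The last notion extends that of [KP] and is called a Herglotz–Riesz representation in [P1].

### Previous results

Poisson representations, and hence the other two, always exist when $k=1$ [P2] and when $n_1=\dots=n_k=1$ [P1]. (The last sentence of [P1, §4] omits "$=1$", but that is the case treated in its §3.)

For general $\mathbf n$, [P1, Corollary 4.5 and Theorem 5.3] give Poisson and KP representations under an additional complete positivity hypothesis. The unconditional result is [P1, Theorem 5.4]:

> For every Herglotz function $f$, the function $f(\cdot/k)$ has a Herglotz representation.

I know of no later improvement. Popescu left three questions open.

1. Is every normalized positive pluriharmonic function a compression of a positive Poisson kernel of commuting row isometries? [P1, end of §3]
2. Does every positive pluriharmonic function have a Poisson representation? [P1, end of §4]
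3. Do the Harnack metric $\delta_H$ and the Poisson metric $\delta_{\mathcal P}$, recalled in §6, agree on every regular polyball? [P3, Introduction]

### New results

Throughout, radii $r$ lie in $(0,1]$.

**Theorem A.** *For every Herglotz function $f$ on any regular polyball, $f(\cdot/2)$ has a Herglotz representation. The constant $1/2$ is optimal. More precisely, for each $k\ge2$ there is a matrix-valued Herglotz function $f$ on a polyball with $k$ factors such that $f(r\,\cdot)$ has no Herglotz representation for $r>\frac12+\frac5{\sqrt k}$.*

**Theorem B.** *For every Herglotz function $f$ on a regular polyball with $k$ factors, $f(\cdot/\sqrt k)$ has a KP representation. For each $k$, no larger radius than $1/\sqrt k$ works for all $\mathbf n\in\mathbb N^k$.*

Thus $1/k$ improves to $\max\{1/2,1/\sqrt k\}$, which is strictly larger for every $k\ge2$.

**Theorem C.** *Suppose that $n_i\le n$ for all $i$ with at most one exception. For every positive pluriharmonic function $F$, the function $F(\cdot/n)$ has a Poisson representation. For each $n$, no larger radius than $1/n$ works for all the polyballs $\mathbf B_{(n,\dots,n)}$.*

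**Theorem D.** *The following are equivalent.*

* (a) *At most one $n_i$ exceeds $1$.*
* (b) *Every positive pluriharmonic function on $\mathbf B_{\mathbf n}$ has a Poisson representation.*
* (c) *Every Herglotz function on $\mathbf B_{\mathbf n}$ has a KP representation.*
* (d) *Every Herglotz function on $\mathbf B_{\mathbf n}$ has a Herglotz representation.*
* (e) *$\delta_H=\delta_{\mathcal P}$ on $\mathbf B_{\mathbf n}$.*

*If (a) fails, then (b) and (c) fail already for scalar coefficients. In fact, some scalar pluriharmonic $F$ with $0\le F\le2$ is not the Poisson transform of any bounded functional.*

Theorem D answers Questions 2 and 3 negatively. Proposition 1 answers Question 1 affirmatively. The sharpness examples in Theorems A–C have matrix coefficients. We do not determine the best radii for each individual $\mathbf n$, or for scalar functions alone.

The duality method is in the spirit of McCarthy–Putinar [MP] and Jury [J] on the commutative ball. The existence parts of Theorems A and B use Brehmer-type positivity; see [So] for its product-system form. The example for Theorem A uses Speicher's random signs [Sp]. Related failures of von Neumann's inequality for rank-two graph algebras appear in [DPY].

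## 2. Positivity and duality

We use the following facts from [P1, §§1 and 3]. If $X\in\mathbf B_{\mathbf n}$, then $X/t\in\mathbf B_{\mathbf n}$ for some $t<1$, and the Berezin transform $S_\alpha S_\beta^*\mapsto X_\alpha X_\beta^*$ is unital and c.p. on $C^*(S)$. Consequently, a series defines a positive pluriharmonic function exactly when it converges to a positive operator at $tS$ for every $t<1$.

Suppose $\theta$ is a matrix polynomial in $X$ with $\theta(0)=0$ and $\|\theta(S)\|\le1$. Then its Cayley transform
$$(I+\theta)(I-\theta)^{-1}=I+2\sum_{N\ge1}\theta^N$$
is a Herglotz function. Indeed, gauge invariance and Schwarz's lemma give $\|\theta(zS)\|\le|z|$ on the unit disc. Cauchy's estimates and averaging over the gauge action of $\mathbb T^k$ give convergence by multidegree.

For commuting row isometries $V$, put
$$\mathcal P(V,X)=\sum_\Lambda V_{\tilde\alpha}^*V_{\tilde\beta}\otimes X_\alpha X_\beta^*.$$
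The next result removes the normalization and the extra positivity and convergence conditions from [P1, Theorem 3.6].

**Proposition 1.** *A formal series $F$ is a positive pluriharmonic function if and only if there are commuting row isometries $V$ on a space $\mathcal K$ and a bounded $W:\mathcal E\to\mathcal K$ with*
$$F_{\alpha,\beta}=W^*V_{\tilde\alpha}^*V_{\tilde\beta}W,\qquad(\alpha,\beta)\in\Lambda.\tag{1}$$
*In that case each multihomogeneous part of $F$ has norm at most $\|W\|^2$ at $S$, and $F(t_1X_1,\dots,t_kX_k)$ is positive for all $t_i\in[0,1]$. In particular, $\mathcal P(V,\cdot)$ is always positive.*

*Proof.* Define $\Gamma(\alpha\sigma,\beta\sigma)=F_{\alpha,\beta}$ for $(\alpha,\beta)\in\Lambda$ and $\sigma\in P$. Put $\Gamma=0$ on all other pairs. The $(\omega,\gamma)$ matrix entry of $F(t_1S_1,\dots,t_kS_k)$ is
$$\Gamma(\omega,\gamma)\prod_it_i^{\left||\omega_i|-|\gamma_i|\right|}.\tag{2}$$

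Necessity is Popescu's Naimark construction. If $F\ge0$, then $\Gamma$ is a positive semidefinite kernel, by taking $t_i=t\to1$. Write $\Gamma(\omega,\gamma)=J_\omega^*J_\gamma$, where the ranges of the $J_\gamma$ span a dense subspace of $\mathcal K$. Since
$$\Gamma(\omega g_{ia},\gamma g_{ib})=\delta_{ab}\Gamma(\omega,\gamma),$$
the rule $V_{ia}J_\gamma=J_{\gamma g_{ia}}$ defines commuting row isometries. Then (1) holds with $W=J_\varnothing$.

Conversely, assume (1). The $V_\beta$ of a fixed multidegree $p$ are isometries with orthogonal ranges. Hence $C_p=\sum_{\deg\beta=p}V_{\tilde\beta}\otimes S_\beta^*$ is a contraction. The multihomogeneous parts of $F$ at $S$ have the form $(W\otimes I)^*C_p^*C_q(W\otimes I)$. This proves the norm bound, and absolute convergence when all $t_i<1$.

The relations for $V$ give $\Gamma(\omega,\gamma)=W^*V_{\tilde\omega}^*V_{\tilde\gamma}W$ for all $\omega,\gamma$. So $\Gamma$ is positive semidefinite. Each scalar kernel $t^{|p-q|}$ on $\mathbb Z$ is also positive semidefinite. By the Schur product theorem, so is (2). ∎

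The operators $R_\alpha R_\beta^*=R_\beta^*R_\alpha$, for $(\alpha,\beta)\in\Lambda$, form a basis of an operator system $\mathcal T$. The positive elements of $M_d(\mathcal T)$ are exactly the operators $G(R)$, where $G$ is a positive pluriharmonic polynomial with coefficients in $M_d$. Define
$$\mu_F:\mathcal T\to B(\mathcal E),\qquad\mu_F(R_{\tilde\alpha}^*R_{\tilde\beta})=F_{\alpha,\beta}.$$
By Arveson's extension theorem [Pa], $F$ has a Poisson representation if and only if $\mu_F$ is c.p. Likewise, $f$ has a Herglotz representation if and only if $\mu_{\Re f}$ is c.p. on $\operatorname{span}\{R_\alpha,R_\alpha^*\}$.

For Herglotz functions $g$ and $f$, set
$$\Pi_r(g,f)=\Re g_\varnothing\otimes\Re f_\varnothing+\frac12\,\Re\sum_{\alpha\ne\varnothing}r^{|\alpha|}g_{\tilde\alpha}^*\otimes f_\alpha .$$

**Proposition 2.** *Let $f$ be a Herglotz function.*

1. *If $\Pi_r(g,f)\ge0$ for every Herglotz matrix polynomial $g$, then $f(r\,\cdot)$ has a Herglotz representation. If $f(r\,\cdot)$ has one, then $\Pi_\rho(g,f)\ge0$ for every Herglotz function $g$ and all $0\le\rho<r$.*
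2. *$f$ has a KP representation if and only if $\Re f(tV)\ge0$ for all commuting row isometries $V$ and all $0\le t<1$.*

*Proof.* The positive matrices over $\operatorname{span}\{R_\alpha,R_\alpha^*\}$ are the operators $\Re g(R)$, with $g$ a Herglotz matrix polynomial. Part 1 therefore follows from the identity
$$(\mathrm{id}\otimes\mu_{\Re f(r\,\cdot)})(\Re g(tR))=\Pi_{rt}(g,f).$$

For part 2, the norm of $\sum_{\deg\alpha=p}f_\alpha\otimes V_\alpha$ equals $\|\sum_{\deg\alpha=p}f_\alpha^*f_\alpha\|^{1/2}$, independently of $V$. By Proposition 1, $f(tV)$ converges absolutely. If a positive function $G$ is given by $(V,W)$ as in (1), comparison of coefficients gives, up to the order of tensor factors,
$$(\mathrm{id}\otimes\mu_{\Re f})(G(tR))=(I\otimes W)^*\,\Re f(tV)\,(I\otimes W).$$
For necessity, take $G=\mathcal P(V,\cdot)$ and $W=I$. For sufficiency, take any positive matrix polynomial $G$ and let $t\to1$. ∎

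Two elementary matrix facts will be used in the examples.

First, let $(s_{ab})$ be a symmetric matrix of signs with diagonal entries $1$. There are real symmetric unitary matrices satisfying
$$U_aU_b=s_{ab}U_bU_a.\tag{3}$$
Take $U_a=\sigma_x^{(a)}\prod_{b<a,\ s_{ab}=-1}\sigma_z^{(b)}$, where the Pauli matrices act on the indicated factors of a tensor power of $\mathbb C^2$.

Second, if $\Omega=d^{-1/2}\sum_le_l\otimes e_l$ and $\operatorname{tr}$ is the normalized trace on $M_d$, then
$$\langle(A\otimes B)\Omega,\Omega\rangle=\operatorname{tr}(A^{T}B).\tag{4}$$

## 3. Proof of Theorem A

### Existence

We show that $\Pi_{1/2}(g,f)\ge0$ for every Herglotz polynomial $g$ with coefficients in $M_d$.

We may assume that $f_\varnothing=I$ and $g_\varnothing=I$. To see this, discard the imaginary constant terms, add $\varepsilon I$ to each function, and conjugate each by the inverse square root of its constant term. The last operation changes $\Pi_{1/2}$ by a congruence, and we let $\varepsilon\to0$ at the end.

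On $\mathbb C^d\otimes\mathcal E\otimes\ell^2(P)$, define
$$u(z)=\tfrac12(f(zS)-I),\qquad v(z)=\tfrac12(g(zR)-I),\qquad|z|<1.$$
Here the coefficients of $f$ act on $\mathcal E$ and those of $g$ act on $\mathbb C^d$. Left and right creation operators commute, so $u(z)$ and $v(z)$ commute.

Since $\Re(I+2u)\ge0$, the operator $I+u$ is invertible and $\|ux\|\le\|(I+u)x\|$ for all $x$. Schwarz's lemma applied to $u(I+u)^{-1}$ gives
$$\|u(z)x\|\le|z|\,\|(I+u(z))x\|.$$
The same holds for $v$. Fix $z=2^{-1/2}$. Apply these two inequalities to $(I+v)x$ and $(I+u)x$ respectively, and add their squares:
$$\|u(I+v)x\|^2+\|v(I+u)x\|^2\le\|(I+u)(I+v)x\|^2 .$$
With $w=uv$ and $|T|^2=T^*T$, it follows that
$$0\le|I+u+v+w|^2-|u+w|^2-|v+w|^2+|w|^2=I+2\Re(u+v+w+v^*u).$$

Compress this inequality to $\mathbb C^d\otimes\mathcal E\otimes\xi_\varnothing$. The operators $u,v,w$ compress to zero, while $v^*u$ compresses to
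$$\frac14\sum_{\alpha\neq\varnothing}2^{-|\alpha|}g_{\tilde\alpha}^*\otimes f_\alpha .$$
Thus $\Pi_{1/2}(g,f)\ge0$, and Proposition 2 applies.

### Sharpness

We construct a linear contraction that is almost isometric on the vacuum, although its square almost annihilates the vacuum. Fix $k\ge2$ and put $q=1-k^{-1/2}$.

**Step 1: signs.** For large $n$ there is a symmetric $n\times n$ sign matrix with diagonal entries $1$ such that
$$\|[s_{ab}+q]_{a,b}\|\le n/k^2.\tag{5}$$
Choose the signs above the diagonal independently with mean $-q$. Let $Z$ be the off-diagonal part of $[s_{ab}+q]$. The expectation of $Z_{ab}Z_{bc}Z_{cd}Z_{da}$ vanishes unless $a=c$ or $b=d$. Hence $\mathbb E\operatorname{Tr}Z^4\le32n^3$. For some choice of signs, the norm in (5) is therefore at most $(32n^3)^{1/4}+2$, which suffices.

**Step 2: an operator inequality.** Take $\mathbf n=(n,\dots,n)$ and $U_a\in M_d$ as in (3). The operators
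$$A_i=n^{-1/2}\sum_aU_a\otimes S_{ia}$$
are isometries. For $i\ne j$,
$$E_{ij}:=A_i^*A_j+qA_jA_i^*=\frac1n\sum_{a,b}(s_{ab}+q)(U_b\otimes S_{jb})(U_a\otimes S_{ia})^*.$$
Each row $(U_a\otimes S_{ia})_a$ is an isometry, so (5) gives $\|E_{ij}\|\le k^{-2}$.

Let $M=\|\sum_iA_iA_i^*\|$, the squared norm of the row $(A_1,\dots,A_k)$. If $\sum_j\|x_j\|^2=1$, then
$$\begin{aligned}
\Big\|\sum_jA_jx_j\Big\|^2&\le1+\frac1k+q\sum_{i\ne j}|\langle A_i^*x_j,A_j^*x_i\rangle|\\
&\le2+q\sum_{i,j}\|A_i^*x_j\|^2\le2+qM .
\end{aligned}$$
Thus $M\le2+qM$, that is, $M\le2\sqrt k$. For $\Sigma=\sum_iA_i$ and $\ell=(\sqrt k+1)^2$, we obtain
$$\Sigma^*\Sigma+q\Sigma\Sigma^*=kI+q\sum_iA_iA_i^*+\sum_{i\ne j}E_{ij}\le\ell I.\tag{6}$$

**Step 3: the function.** Define
$$\theta(X)=(n\ell)^{-1/2}\sum_{i,a}U_a\otimes X_{ia},\qquad\theta^N=\sum_{|\alpha|=N}c_\alpha\otimes X_\alpha .$$
By (6), $\|\theta(S)\|\le1$. The matrices $c_\alpha$ are real, and reversing products shows that $c_{\tilde\alpha}^*=c_\alpha$. The numbers
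$$\kappa_N=\sum_{|\alpha|=N}\operatorname{tr}(c_\alpha^*c_\alpha)=\frac1d\sum_l\|\theta(S)^N(e_l\otimes\xi_\varnothing)\|^2$$
are nonincreasing in $N$.

Let $x=e_l\otimes\xi_\varnothing$ and $y=\Sigma x$. Then $\|y\|^2=k$ and $\|\Sigma^*y\|\ge\langle\Sigma^*y,x\rangle=k$. By (6),
$$\|\Sigma y\|^2\le\ell k-qk^2=k(3\sqrt k+1).$$
Consequently $\kappa_1=k/\ell$ and $\kappa_2\le k(3\sqrt k+1)/\ell^2$.

Let $f$ and $g$ be the Cayley transforms of $\theta$ and $-\theta$. Suppose $f(r\,\cdot)$ has a Herglotz representation. For $\rho<r$, Proposition 2, formula (4) and the alternating series estimate give
$$0\le\langle\Pi_\rho(g,f)\Omega,\Omega\rangle=1+2\sum_{N\ge1}(-\rho)^N\kappa_N\le1-2\rho\kappa_1+2\kappa_2 .$$
Therefore
$$r\le\frac{\ell}{2k}+\frac{3\sqrt k+1}{\ell}\le\frac12+\frac5{\sqrt k}.\qquad∎$$

## 4. Proof of Theorem B

### Existence

Let $V$ be commuting row isometries, let $t<1$, and put $X=tV/\sqrt k$. The associated maps $\Phi_i$ commute and satisfy $\Phi_i(I)\le(t^2/k)I$. Set $D_0=I$ and $D_j=D_{j-1}-\Phi_j(D_{j-1})$. Induction gives
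$$(1-jt^2/k)I\le D_j\le I,\qquad 0\le j\le k.$$
Thus $X\in\mathbf B_{\mathbf n}$, so $\Re f(tV/\sqrt k)\ge0$. By Proposition 2, $f(\cdot/\sqrt k)$ has a KP representation.

### Sharpness

Take $\mathbf n=(n,\dots,n)$ and consider the $n\times k$ matrix $\Theta(X)=[X_{ia}]_{a,i}$. The diagonal entries of $\Theta(S)^*\Theta(S)$ equal $nI$. Its off-diagonal entries $\sum_aS_{ja}S_{ia}^*$ are contractions. Hence
$$\|\Theta(S)\|^2\le n+k-1.\tag{7}$$

Next consider the pluriharmonic polynomial
$$G(X)=I+\sum_{i\ne j}e_ie_j^*\otimes\sum_aX_{ia}X_{ja}^*$$
with coefficients in $M_k$. It is positive, because
$$G(X)=\sum_a[X_{ia}X_{ja}^*]_{i,j}+\operatorname{diag}\big(I-\Phi_i(I)\big)_i .$$
Choose $(V,W)$ for $G$ by Proposition 1, and put $x_i=We_i$. These are unit vectors, and $\langle V_{ja}x_j,V_{ia}x_i\rangle=1$. So the unit vector $V_{ia}x_i$ does not depend on $i$. Applying $\Theta(V)$ to $(x_i)_i$ yields $\|\Theta(V)\|^2\ge nk$.

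By (7),
$$f=\begin{pmatrix}I_n&2\Theta/\sqrt{n+k-1}\\0&I_k\end{pmatrix}$$
is a Herglotz function. If $f(r\,\cdot)$ has a KP representation, Proposition 2 forces $r^2nk\le n+k-1$. Letting $n\to\infty$ proves sharpness. ∎

## 5. Proof of Theorem C

### Existence

Put $c(\alpha,\beta)=\prod_{i\ge2}n_i^{-|\alpha_i|-|\beta_i|}$.

**Lemma 3.** *If $G$ is a positive pluriharmonic matrix polynomial and $V$ is a tuple of commuting row isometries on $\mathcal K$, then*
$$\sum_\Lambda c(\alpha,\beta)\,G_{\alpha,\beta}\otimes V_\beta^*V_\alpha\ge0.\tag{8}$$

*Proof.* Let $P'=\prod_{i\ge2}\mathbb F_{n_i}^+$. On $\mathcal K\otimes\ell^2(P')$, put $Z_{1a}=V_{1a}\otimes I$ and $Z_{ia}=I\otimes S_{ia}$ for $i\ge2$. The rows act on different tensor factors, so $tZ\in\mathbf B_{\mathbf n}$ for $t<1$. Hence $G(Z)\ge0$.

The matrix entries of $G(Z)$ over $P'$ form a positive semidefinite kernel $\Gamma'$. For $\alpha',\beta',\sigma\in P'$ with $(\alpha',\beta')\in\Lambda$,
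$$\Gamma'(\alpha'\sigma,\beta'\sigma)=\sum_{\alpha_1,\beta_1}G_{\alpha_1\alpha',\beta_1\beta'}\otimes V_{\alpha_1}V_{\beta_1}^*.$$
Here $\alpha_1,\beta_1\in\mathbb F_{n_1}^+$, and at least one of them is empty.

Let $Q=\{0,\dots,N\}^{k-1}$. Choose $w\in P'$ uniformly among the elements of multidegree $(N,\dots,N)$. For $p\in Q$, factor $w=\lambda_p\rho_p$ with $\deg\rho_p=p$. Then
$$\sum_{p,q\in Q}(I\otimes V_{\lambda_p})^*\,\Gamma'(\rho_p,\rho_q)\,(I\otimes V_{\lambda_q})\ge0.\tag{9}$$

For fixed $p,q$, write $w=\tau\alpha'\beta'\sigma$, where
$$\deg\sigma=p\wedge q,\qquad\deg\alpha'=(p-q)^+,\qquad\deg\beta'=(q-p)^+.$$
The words $\alpha'$ and $\beta'$ involve different factors and so commute. Thus
$$\rho_p=\alpha'\sigma,\qquad\rho_q=\beta'\sigma,\qquad\lambda_p=\tau\beta',\qquad\lambda_q=\tau\alpha'.$$
Since one of $\alpha_1,\beta_1$ is empty, and the isometry $V_\tau$ commutes with the first row,
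$$V_{\lambda_p}^*V_{\alpha_1}V_{\beta_1}^*V_{\lambda_q}=V_{\beta_1\beta'}^*V_{\alpha_1\alpha'}.$$
Each pair $(\alpha',\beta')$ of the specified degrees occurs with probability $c(\alpha',\beta')$.

Let $M_m$ be the part of (8) with $\deg\alpha'-\deg\beta'=m$. We have shown that the expectation of the $(p,q)$ term in (9) is $M_{p-q}$. Only finitely many $M_m$ are nonzero. Therefore the positive operators $|Q|^{-1}\sum_{p,q\in Q}M_{p-q}$ converge to $\sum_mM_m$ as $N\to\infty$. ∎

Let $F\ge0$ be given by (1), and put
$$F^\flat(X)=F(X_1,X_2/n_2,\dots,X_k/n_k).$$
Then $\mu_{F^\flat}(R_\beta^*R_\alpha)=c(\alpha,\beta)W^*V_\beta^*V_\alpha W$. This map is c.p. by Lemma 3, so $F^\flat$ has a Poisson representation.

Now relabel the factors so that $n_i\le n$ for $i\ge2$. Apply this conclusion to $F(X_1/n,\,n_2X_2/n,\dots,n_kX_k/n)$, which is positive by Proposition 1. We obtain a Poisson representation of $F(\cdot/n)$.

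### Sharpness

Let $n\ge2$ and $r>1/n$. Choose $L$ so large that $N=n^L$ satisfies
$$r^{2L}N(N-2)>18.$$
Let $v,w$ range over the $N$ words of length $L$ in $n$ letters. Write $X_{i,v}$ for the corresponding monomial in row $i$. By (3), choose pairwise anticommuting real symmetric unitaries $U_v$. On the polyball $\mathbf B_{(n,\dots,n)}$ with $k$ factors, define
$$F(X)=3I+\frac1k\sum_{i\ne j}\sum_{v,w}U_vU_w\otimes X_{i,v}X_{j,w}^*.$$

We claim that $F\ge0$ for large $k$. Adding the terms with $i=j$ turns the double sum into a positive operator. Hence $F(S)\ge3I-D_k$, where
$$D_k=\sum_{v,w}U_vU_w\otimes\rho^{(k)}_{vw},\qquad\rho^{(k)}_{vw}=\frac1k\sum_iS_{i,v}S_{i,w}^*.$$
We have $[\rho^{(k)}_{vw}]_{v,w}\ge0$ and $\sum_v\rho^{(k)}_{vv}\le I$. Any two entries have a commutator of norm at most $2/k$.

In the C\*-algebra of bounded sequences modulo norm-null sequences, the sequences $(\rho^{(k)}_{vw})_k$ and the identity therefore generate a commutative C\*-algebra. Each character sends $[\rho_{vw}]$ to a positive scalar matrix of trace at most one. Decomposing that matrix into rank-one matrices gives
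$$\limsup_k\|D_k\|\le\sup_{\|\lambda\|_2=1}\Big\|\sum_v\lambda_vU_v\Big\|^2\le2.$$
The last inequality holds because $T=\sum\lambda_vU_v$ satisfies $TT^*+T^*T=2I$. This proves the claim.

Let $G$ be defined like $F$, with $U_v$ replaced by $U_{\tilde v}$. Fix $k\ge2$ so large that both $F$ and $G$ are positive. If $F(r\,\cdot)=\mathcal P\mu$ with $\mu$ c.p., then
$$0\le(\mathrm{id}\otimes\mu)(G(R))=9I+r^{2L}\,\frac{k-1}k\sum_{v,w}U_vU_w\otimes U_wU_v .$$
By (4), the expectation in $\Omega$ of each summand is $1$ if $v=w$ and $-1$ otherwise. Hence
$$0\le9-r^{2L}\,\frac{k-1}k\,N(N-2)<0,$$
a contradiction. ∎

## 6. Proof of Theorem D

We first recall the metrics of [P3]. For $A,B\in\mathbf B_{\mathbf n}$ acting on the same space, $\delta_H(A,B)$ is the infimum of $\log c$ over those $c>1$ for which
$$c^{-2}F(tB)\le F(tA)\le c^2F(tB),\qquad0\le t<1,\tag{10}$$
holds for all positive pluriharmonic $F$ with operator coefficients. The metric $\delta_{\mathcal P}$ is defined using only $F=\mathcal P(R,\cdot)$. In particular $\delta_{\mathcal P}\le\delta_H$.

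Theorem C with $n=1$ gives (a)⇒(b), and (b)⇒(c)⇒(d) is immediate. Applying $\mu\otimes\mathrm{id}$ transfers (10) from $\mathcal P(R,\cdot)$ to $\mathcal P\mu$, so (b)⇒(e).

Assume from now on that $n_1,n_2\ge2$. We show that (d) and (e) fail, and then give the scalar examples. In this section $X_a$ and $Y_a$ denote $X_{1a}$ and $X_{2a}$, and $a,b$ range over $\{1,2\}$.

### Failure of (d)

Let $p_1,p_2,m_1,m_2,q_1,q_2$ be an orthonormal basis of $\mathbb C^6$. With $\lambda=2/5$ and $\nu=2/3$, put
$$\theta=\sum_a\big[(m_1p_a^*+\nu q_am_2^*)\otimes X_a+\lambda q_am_1^*\otimes Y_a\big].$$
The operator $T=\sum_aS_{2a}^*S_{1a}$ is a contraction, and
$$\theta(S)^*\theta(S)=I\oplus\begin{pmatrix}2\lambda^2I&\lambda\nu T\\\lambda\nu T^*&2\nu^2I\end{pmatrix}\oplus0.$$
This is at most $I$, because $2\lambda^2,2\nu^2<1$ and
$$(1-2\lambda^2)(1-2\nu^2)=\tfrac{17}{225}\ge\tfrac{16}{225}=\lambda^2\nu^2.$$
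Moreover, $\theta^2=\lambda\sum_{a,b}q_bp_a^*\otimes X_aY_b$ and $\theta^3=0$. So $f=I+2\theta+2\theta^2$ is a Herglotz polynomial.

Write $\theta+\theta^2=\sum c_\alpha\otimes X_\alpha$. Every $\alpha$ that occurs equals its reverse. Therefore
$$\Pi_1(f,f)=I+K+K^*,\qquad K=\sum c_\alpha^*\otimes c_\alpha .$$
Consider the orthogonal vectors
$$\zeta_0=\sum_aq_a\otimes p_a,\quad\zeta_1=m_2\otimes m_1,\quad\zeta_2=m_1\otimes m_2,\quad\zeta_3=\sum_ap_a\otimes q_a.$$
Direct calculation gives
$$K\zeta_0=2\nu\zeta_1+\lambda^2\zeta_3,\qquad K\zeta_2=\nu\zeta_3,\qquad K\zeta_1=K\zeta_3=0.$$
For $\zeta=\zeta_0-2\nu\zeta_1+2\nu\zeta_2-\zeta_3$, we obtain
$$\langle\Pi_1(f,f)\zeta,\zeta\rangle=4(1-2\nu^2-\lambda^2)=-\tfrac{44}{225}<0.$$
By continuity, $\Pi_\rho(f,f)$ is not positive for some $\rho<1$. By Proposition 2, $f$ has no Herglotz representation.

### Failure of (e)

Put
$$\Theta=\begin{pmatrix}X_1&Y_1\\X_2&Y_2\end{pmatrix}.$$
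As in (7), $\|\Theta(R)\|^2=\|\Theta(S)\|^2\le3$.

Define commuting row isometries $V^\circ$ as follows. Its first and second rows consist of left and right creation operators, respectively, on the single space $\ell^2(\mathbb F^+_{\max(n_1,n_2)})$. Any remaining rows are creation operators on additional tensor factors. The vacuum $\xi$ satisfies $V^\circ_{1a}\xi=V^\circ_{2a}\xi$. Applying $\Theta(V^\circ)$ to $(\xi,\xi)$ gives $\|\Theta(V^\circ)\|^2\ge4$.

On $\mathbb C^4$, with orthonormal basis $p_1,p_2,m_1,m_2$, put $A_{ia}=\frac12m_ip_a^*$ for $i,a\in\{1,2\}$. Let all other entries of $A$ be zero. All products of two entries vanish, and $\sum A_{ia}A_{ia}^*\le\frac12I$. Hence $A\in\mathbf B_{\mathbf n}$.

For any commuting row isometries $V$, set $D=\frac12\Theta(V)$. Then
$$\mathcal P(V,tA)=\begin{pmatrix}I&tD\\tD^*&(1-t^2/2)I+t^2D^*D\end{pmatrix}\le(1+\|D\|)^2I.$$
By a Schur complement, $\mathcal P(V,tA)\ge\frac14I$ if and only if
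$$\Big(\frac34-\frac{t^2}2\Big)I-\frac{t^2}3D^*D\ge0.$$
This holds for all $t<1$ exactly when $\|\Theta(V)\|^2\le3$.

Thus $\frac14I\le\mathcal P(R,tA)\le4I$ for all $t<1$. For the positive function $\mathcal P(V^\circ,\cdot)$, the lower bound fails at some $t<1$. Both functions equal $I$ at $0$, so
$$\delta_{\mathcal P}(A,0)\le\log2<\delta_H(A,0).$$

### Scalar counterexamples

For (c), take
$$h=\frac1{\sqrt6}\sum_aX_a(X_a+Y_a)=\frac1{\sqrt6}\begin{pmatrix}X_1&X_2\end{pmatrix}\Theta\begin{pmatrix}1\\1\end{pmatrix}.$$
Then $\|h(S)\|\le1$, whereas $\|h(V^\circ)\xi\|^2=4/3$. Suppose the Herglotz function $f=(1+h)(1-h)^{-1}$ had a KP representation. Proposition 2 would give $\Re f(tV^\circ)\ge0$. Then
$$h(tV^\circ)=(f(tV^\circ)+I)^{-1}(f(tV^\circ)-I)$$
would be a contraction for every $t<1$, which is false.

For (b), let $T_m=\sum_{|w|=m}X_wY_w^*$, summed over words in two letters. Each $T_m(S)$ is a contraction. Hence
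$$F=1+\sum_{m\ge1}\frac{T_m+T_m^*}{2m(m+1)}$$
converges uniformly and satisfies $0\le F\le2$. But $\mu_F$ sends the contraction $\sum_{|w|=m}R_{1,\tilde w}^*R_{2,\tilde w}$ to $2^m/(2m(m+1))$. So $\mu_F$ is unbounded, and $F$ is not the Poisson transform of any bounded functional. ∎
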